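# A DIRECT PROOF OF THE PATYI–SIMON THEOREM ON REAL ANALYTIC BANACH MANIFOLDS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $M$ be a closed split real analytic submanifold of an open set in a real Banach space with an unconditional basis. Patyi and Simon proved that $M$ is a real analytic neighborhood retract, that real analytic Banach vector bundles over $M$ are acyclic and stably trivial, and that the topologically trivial ones are real analytically trivial. We give an elementary proof of their theorem. It replaces Stein theory, in finite as well as infinite dimensions, by Gaussian cutoffs and a single linear recursion.

## 1. INTRODUCTION.

On a real analytic manifold local objects cannot be patched by a partition of unity. The classical remedy, due to Cartan [C] and Grauert [G], is to pass to a Stein neighborhood in a complexification. Topological conclusions are then made analytic by approximation. In a Banach space both steps meet new obstacles. Stein theory is much harder there, and uniform analytic approximation of continuous functions can fail, as Kurzweil [Kz] showed for $\ell_1$. (See [Wa] for recent positive results.) Nevertheless the following holds.

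**Theorem 1.1.** (Patyi and Simon, [PS]) *Suppose that $M$ is a closed split real analytic Banach submanifold of an open subset $\Omega$ of a real Banach space $X$ with an unconditional basis. Let $E\to M$ be a real analytic Banach vector bundle with fiber $Z$, and $\mathcal A^E$ its sheaf of real analytic sections.*

(a) *There are an open set $\omega$ with $M\subset\omega\subset\Omega$ and a real analytic retraction $r:\omega\to M$.*

(b) *$H^q(M,\mathcal A^E)=0$ for every $q\ge1$.*

(c) *Topological triviality of $E$ implies its real analytic triviality.*

(d) *The bundle $E$ is real analytically trivial whenever $Z\cong\ell_2$ or $M$ is contractible.*

(e) *If $1\le p<\infty$ and $Z_1=\ell_p(Z)$, then $E\oplus(M\times Z_1)\cong M\times Z_1$ as real analytic bundles.*

The proof in [PS] complexifies $M$ and uses Simon's pseudoconvex neighborhoods and vanishing theorem [S]. It then appeals to conjugation invariant versions of the retraction theorem of Lempert and Patyi [LP] and of Patyi's Oka principle [P1]. These rest on Lempert's work on Runge approximation, plurisubharmonic domination and vanishing [L1, L2, L3], and on finite dimensional Stein and Oka–Grauert theory. Patyi [P2] later obtained domination without the Runge theorem, and for any Schauder basis. That shortens one link of the chain and leaves the others in place.

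We use none of these results. In §§3–4 we construct sequences of entire functions that imitate a partition of unity, or a given analytic function, up to exponentially small errors. In §5 we feed them into a recursion whose limit solves the additive Cousin problem in $E$, directly on $M$. Theorem 1.1 follows in §6. Beyond calculus in Banach spaces and the formal properties of sheaf cohomology, we quote only the topological theorems of Kuiper and Dold, for part (d).

## 2. BACKGROUND.

This section fixes notation and introduces the sequences we work with.

*Analytic* means real analytic, and $Y'$ is the complexification of a real Banach space $Y$. A map is analytic precisely when it extends holomorphically near each point, and the germ of the extension is unique. Uniform limits of holomorphic maps are holomorphic. See [BS, M] for these facts.

That $M$ is *split* means that near each of its points an analytic chart of $X$ carries $M$ onto an open piece of a complemented subspace. A linear projection onto that subspace gives a *local* analytic retraction onto $M$. Open subsets of $M$, and $M\times\mathbb R\subset X\oplus\mathbb R$, again satisfy the hypotheses of Theorem 1.1. All these spaces are separable and metrizable. Transition functions and trivializations of bundles are analytic, or continuous, in the operator norm.

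Let $(e_k)$ be the basis of $X$. After an equivalent renorming, the norm of $z=\sum z_ke_k\in X'$ is a nondecreasing function of the moduli $|z_k|$ alone. Then $\|\operatorname{Im}z\|\le\|z-x\|$ for $x\in X$, and $|\xi(z)|\le\|\xi\|\,\|z\|$ for $\xi\in X^*$. Open balls in $X$ are written $B(x,r)$.

Our cutoffs come from the Gaussian smoothing of Weierstrass and Whitney [Wh]. For a Borel set $I\subset\mathbb R$ and $n\ge1$ put
$$\chi^I_n(t)=\sqrt{n/\pi}\int_Ie^{-n(t-s)^2}\,ds,\qquad t\in\mathbb C.$$
This function is entire, maps $\mathbb R$ into $[0,1]$, and satisfies $1-\chi_n^I=\chi_n^{\mathbb R\setminus I}$. Since $(d+s)^2\ge d^2+s^2$ for $d,s\ge0$, we have
$$|\chi^I_n(t)|\le\exp\big(n(\operatorname{Im}t)^2-n\operatorname{dist}(\operatorname{Re}t,I)^2\big).\tag{2.1}$$

We compute modulo exponentially small errors, as is customary in analytic microlocal analysis [Sj]. Call a sequence $F=(F_n)_{n\ge1}$ of maps from $X'$ to a Banach space *moderate* if

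(i) for every $R$ there is a $C>0$ with $\|F_n(z)\|\le e^{Cn}$ for all $n$ and $\|z\|\le R$, and

(ii) for every $x\in X$ and $\varepsilon>0$ we have $\|F_n\|=O(e^{\varepsilon n})$ uniformly on some neighborhood of $x$ in $X'$.

A sequence is *negligible at $x$* if for some $c>0$ it is $O(e^{-cn})$ uniformly on a neighborhood of $x$ in $X'$. Finite sums and products of moderate sequences are moderate. A moderate sequence times one negligible at $x\in X$ is negligible at $x$.

A *tame* sequence is a moderate sequence of entire maps $F_n:X'\to Z'$ with $F_n(X)\subset Z$, where $Z$ is any real Banach space. A *cutoff* is a scalar tame sequence with values in $[0,1]$ on $X$. For an analytic germ $f$ at $x$, we write $F\approx f$ *at $x$* if $F_n-f$ is negligible at $x$.

We use the same language on $M$. A local parametrization $\psi:(Y,0)\to(M,x)$ extends holomorphically to a map from a neighborhood of $0$ in $Y'$ into $X'$. A *complex neighborhood of $x$ in $M$* means such a neighborhood, with all functions pulled back by $\psi$. The choice of $\psi$ is immaterial, and estimates near $x$ in $X'$ pull back to estimates on a complex neighborhood of $x$ in $M$.

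To *slow down* $F$ is to replace $F_n$ by $F_{\lfloor n/L\rfloor}$ for an integer $L\ge1$, where $F_0=0$. This preserves tameness, cutoffs, and every relation $F\approx f$.

**Proposition 2.1.** *Countably many tame sequences $F^1,F^2,\dots$ can be slowed down so that for each $n$ only finitely many $F^k_n$ are nonzero, and $\Phi_n=\prod_k(1+2\|F_n^k\|)$ is moderate. In particular, $\sup_k\|F_n^k\|$ is then moderate.*

*Proof.* By (i) there is a $C_k$ with $1+2\|F^k_n(z)\|\le e^{C_kn}$ for $\|z\|\le k$ and $n\ge0$. Slow down $F^k$ by a factor $L_k\ge\max(k,2^kC_k)$. Then $F_n^k=0$ for $k>n$, and the factors of $\Phi_n$ with $k>K$ have product at most $\exp(2^{-K}n)$ for $\|z\|\le K$. The product of the first $K$ factors is moderate. Taking $K$ large gives (i) and (ii). ∎

## 3. PARTITIONS OF UNITY.

Here we construct partitions of unity that are subordinate to a covering up to negligible errors. Only the separability of $X$ matters for this.

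**Proposition 3.1.** *Given open sets $U_1,U_2,\ldots\subset X$, there are cutoffs $p^1,p^2,\dots$ with the following properties.*

(a) *For each $n$ only finitely many $p^j_n$ are nonzero, and $\sum_jp_n^j=1$. The sequence $\sum_j|p_n^j|$ is moderate.*

(b) *For each $x\in\bigcup U_j$ there is a finite set $J\subset\{j:x\in U_j\}$ such that $\sum_{j\notin J}|p_n^j|$ is negligible at $x$.*

*Proof.* We apply twice the usual product formula for partitions of unity (see, e.g., [HJ]). The subscript $n$ is suppressed.

Given cutoffs $b^1,b^2,\dots$, slow them down by Proposition 2.1 and put
$$a^k=b^k\prod_{l<k}(1-b^l),\qquad a^\infty=\prod_l(1-b^l).$$
These add up to $1$. As $1\le|b^l|+|1-b^l|\le1+2|b^l|$, expanding the product $\prod_l(|b^l|+|1-b^l|)$ gives
$$|a^\infty|+\sum_{k\ge1}|a^k|\le\Phi,\qquad |a^\infty|+\sum_{k>K}|a^k|\le|1-b^K|\,\Phi,\qquad |a^k|\le|b^k|\,\Phi.$$
So the cutoffs $q^1=a^1+a^\infty$ and $q^k=a^k$, $k\ge2$, satisfy (a), and also:

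$(*)$ *If $b^K\approx1$ at $x$, then $\sum_{k\notin J}|q^k|$ is negligible at $x$, where $J$ is the set of those $k\le K$ for which $b^k$ is not negligible at $x$.*

The first application produces a bump. Choose functionals $\varphi_k\in X^*$ of norm at most one with $\sup_k\varphi_k(x)=\|x\|$ for all $x\in X$. Form the $q^k$ from $b^k=\chi^{[2,\infty)}\circ\varphi_k$, and let
$$\beta=\sum_kq^k\cdot(\chi^{(-\infty,1]}\circ\varphi_k),\qquad\text{so that}\qquad1-\beta=\sum_kq^k\cdot(\chi^{(1,\infty)}\circ\varphi_k).$$
The second factors here are *not* slowed down. By (2.1) they are bounded by $e^{n\|\operatorname{Im}z\|^2}$, so $\beta$ is a cutoff.

If $\|x\|<1$, then $\sup_k|\chi^{(1,\infty)}\circ\varphi_k|$ is negligible at $x$ by (2.1). Hence $\beta\approx1$ at $x$.

If $\|x\|>2$, then $\varphi_K(x)>2$ for some $K$, and $(*)$ applies. For each of the finitely many $k\in J$ we have $\varphi_k(x)\ge2$, so $\chi^{(-\infty,1]}\circ\varphi_k$ is negligible at $x$. The remaining terms of $\beta$ have a negligible sum by $(*)$. Hence $\beta\approx0$ at $x$.

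For the second application, cover $\bigcup U_j$ by countably many balls $B(x_k,r_k)$ with $B(x_k,3r_k)\subset U_{j(k)}$. Form new $q^k$ from $b^k(z)=\beta((z-x_k)/r_k)$, and set $p^j=\sum_{j(k)=j}q^k$. Then (a) holds. At any $x\in\bigcup U_j$ some $b^K\approx1$, while $b^k\approx0$ at $x$ whenever $x\notin U_{j(k)}$. Thus $(*)$ gives (b). ∎

## 4. APPROXIMATION.

The aim of this section is to represent any analytic function by a tame sequence. Taylor polynomials approximate fast enough, but they may grow exponentially at distant real points. We write them in terms of powers of linear functionals, and cut off each power along its own functional.

This is the only place where the unconditional basis is used. Monomial expansions also underlie Lempert's approximation theorem [L1]. The extremal argument in the next proof is the standard one for Lozanovskii's factorization [Lz] in finite dimensions.

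**Proposition 4.1.** *Let $z^\alpha$ be a monomial of degree $m$ in the coordinates $z_k$, and $\nu_\alpha=\max_{\|z\|\le1}|z^\alpha|$. There is a real measure $\mu_\alpha$ on a compact subset of the closed unit ball of $X^*$, of total variation at most $6^m\nu_\alpha$, such that*
$$z^\alpha=\int\xi(z)^m\,d\mu_\alpha(\xi),\qquad z\in X'.$$

*Proof.* For $m=0$ take a unit point mass. Otherwise let $k$ run over the indices with $\alpha_k>0$. Choose $v=\sum v_ke_k$ with $v_k>0$, $\|v\|\le1$ and $v^\alpha=\nu_\alpha$. If $\|z\|\le1$, then $\sum\alpha_k\log((1-s)v_k+s|z_k|)$, $0\le s<1$, is largest at $s=0$. Differentiating there gives $\sum\alpha_k|z_k|/v_k\le m$. Hence the real functionals
$$\xi_\theta(z)=\sum_k\frac{\alpha_k}{mv_k}z_k\cos\theta_k,\qquad\theta_k\in[0,2\pi],$$
have norm at most one.

For integers $a,b\ge0$, the mean of $\cos^b\theta\cos a\theta$ is $0$ if $b<a$, and $2^{-a}$ if $b=a$. So by the multinomial theorem the mean over $\theta$ of $\xi_\theta(z)^m\prod_k\cos\alpha_k\theta_k$ equals
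$$2^{-m}\,\frac{m!}{m^m}\,\frac{\alpha^\alpha}{\alpha!}\,\frac{z^\alpha}{\nu_\alpha}.$$
The coefficient of $z^\alpha/\nu_\alpha$ is at least $(2e)^{-m}\ge6^{-m}$. Solving for $z^\alpha$ gives $\mu_\alpha$. ∎

**Proposition 4.2.** *If $U\subset M$ is open, and $f$ is an analytic map of $U$ into a real Banach space, then there is a tame sequence $F$ with $F\approx f$ at every point of $U$.*

*Proof.* Consider first an analytic germ $f$ at a point of $X$. After translating and rescaling, we may assume that $f$ is holomorphic and bounded by $1$ on a neighborhood of $\{\|z\|\le36\}$.

Given $n$, let $N=\min(\lfloor\sqrt n\rfloor,\dim X)$ and $y=\sum_{k>N}z_ke_k$. The Taylor polynomial of degree $n$ of $f$ at $0$ has the form
$$f_n(z)=\sum_{|\alpha|+l\le n}z^\alpha P_{\alpha l}(y),$$
where $z^\alpha$ involves only $z_1,\dots,z_N$, and $P_{\alpha l}$ is a real homogeneous polynomial of degree $l$. There are at most $(n+1)^{N+1}=e^{o(n)}$ terms. Apply Cauchy's estimates to $f(\sum_{k\le N}\lambda_kv_ke_k+\lambda_0y)$ on the polydisc $|\lambda_k|\le18$, where $\|v\|,\|y\|\le1$. By homogeneity we get, for all $y$,
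$$\nu_\alpha\|P_{\alpha l}(y)\|\le18^{-|\alpha|-l}\|y\|^l.$$
With $\chi_n=\chi_n^{[-1,1]}$ define
$$F_n(z)=\sum_{|\alpha|+l\le n}P_{\alpha l}(y)\int\xi(z)^{|\alpha|}\chi_n(\xi(z))\,d\mu_\alpha(\xi).$$
This map is entire, and real on $X$. By Proposition 4.1, a term with $|\alpha|=m$ has norm at most
$$3^{-m}\,(\|y\|/18)^l\sup_{\|\xi\|\le1}|\xi(z)^m\chi_n(\xi(z))|.\tag{4.1}$$
For $\|z\|\le R$, $R\ge1$, this is at most $R^ne^{nR^2}$, which proves (i).

For (ii), let $|\operatorname{Im}t|\le1$ and $d=\operatorname{dist}(\operatorname{Re}t,[-1,1])$. Then $|t|\le2+d\le3e^{d^2}$, and (2.1) yields
$$|t^m\chi_n(t)|\le3^me^{n(\operatorname{Im}t)^2}\qquad\text{for }m\le n.$$
Fix $x\in X$ and $0<\delta\le1$. For all large $n$ we have $\|y\|\le2$ throughout the ball $\|z-x\|<\delta$, because the tail of $x$ tends to zero. On that ball (4.1) gives $\|F_n\|\le e^{o(n)+n\delta^2}$. Thus $F$ is tame.

If $\|z\|\le1/4$ and $\|\xi\|\le1$, then $|1-\chi_n(\xi(z))|\le e^{-n/2}$ by (2.1). The bound (4.1), with $1-\chi_n$ in place of $\chi_n$, gives $\|F_n(z)-f_n(z)\|\le e^{o(n)-n/2}$. Also $\|f_n(z)-f(z)\|\le2^{-n}$. So $F\approx f$ at every point of $B(0,1/4)$.

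Now let $f$ be as in the statement. Local retractions extend its germs from $M$ to $X$. Hence $U=\bigcup_j(O_j\cap M)$ for countably many open sets $O_j\subset X$, with tame sequences $F^j$ such that $F^j\approx f$ at each point of $O_j\cap M$. Slow them down so that $\sup_j\|F^j\|$ is moderate, and take the $p^j$ of Proposition 3.1 for the sets $O_j$. Then $F=\sum_jp^jF^j$ is tame. Near $x\in U$ we have $F-f=\sum_jp^j(F^j-f)$. The finitely many terms with $j\in J$ are negligible at $x$ because $F^j-f$ is. The sum of the others is negligible by Proposition 3.1(b). ∎

## 5. THE COUSIN PROBLEM.

We now pass from approximate data to exact analytic sections.

**Theorem 5.1.** *Let $M$ and $E$ be as in Theorem 1.1.*

(a) *Let $(U_i)$ be an open covering of $M$, and $f_{ij}\in\mathcal A^E(U_i\cap U_j)$ with $f_{ij}+f_{jk}=f_{ik}$. Then there are $s_i\in\mathcal A^E(U_i)$ with $s_i-s_j=f_{ij}$. Thus $H^1(M,\mathcal A^E)=0$.*

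(b) *Let $\mathcal C\subset E$ be an open set whose fibers $\mathcal C_x$, $x\in M$, are nonempty and convex. Then there are analytic sections $\tau_1,\tau_2,\dots$ of $E$ over $M$ such that each point of $M$ has a neighborhood that is mapped into $\mathcal C$ by all but finitely many $\tau_m$.*

*Proof.* (a) A $1$-cocycle that splits on a refinement splits on the original covering. So we may assume that the covering is countable and that $E$ is trivialized over each $U_i$. In these trivializations the equation $s_i=s_j+f_{ij}$ reads
$$w^i=g_{ij}(w^j),\qquad w^i:U_i\to Z.$$
Here $g_{ij}$ is an analytic function on $U_i\cap U_j$ with values in the Banach space $\operatorname{End}(Z)\oplus Z$ of affine maps of $Z$, normed so that $\|g(w)\|\le\|g\|(1+\|w\|)$. We have $g_{ij}\circ g_{jk}=g_{ik}$ and $g_{ii}=\mathrm{id}$.

By Propositions 4.2 and 2.1 there are tame sequences $G^{ij}$ with $G^{ij}\approx g_{ij}$ at each point of $U_i\cap U_j$, and with $\sup_{i,j}\|G_n^{ij}\|$ moderate. (Take $G^{ij}=0$ if $U_i\cap U_j=\emptyset$.) Write the $U_j$ as traces on $M$ of open subsets of $X$, and take the corresponding $p^j$ from Proposition 3.1. Fix $m\ge1$, and define entire maps $w^i_n$, real on $X$, by
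$$w^i_m=0,\qquad w^i_{n+1}=\sum_jp^j_n\,G^{ij}_n(w^j_n)\quad(n\ge m).\tag{5.1}$$
We show that $w^i=\lim_{n\to\infty}w_n^i$ exists on $U_i$ and solves the problem.

Fix $x\in M$ and a finite set $J$ as in Proposition 3.1(b). We may add to $J$ any finitely many indices $i$ with $x\in U_i$. Pick $o\in J$. Put $\gamma_j=g_{oj}$ for $j\in J$, and $\gamma_j=\mathrm{id}$ for $j\notin J$. On a complex neighborhood of $x$ in $M$ where the $\gamma_j^{\pm1}$ are holomorphic and bounded, let
$$v^j_n=\gamma_j(w^j_n),\qquad H^{ij}_n=\gamma_i\circ G^{ij}_n\circ\gamma_j^{-1}.$$
Then $H^{ij}\approx\mathrm{id}$ at $x$ for $i,j\in J$. Since $\gamma_i$ is affine and $\sum_jp^j_n=1$, the recursion becomes
$$v^i_{n+1}=\sum_jp^j_n\,H^{ij}_n(v^j_n).\tag{5.2}$$

Let $\rho^j_n=|p^j_n|+1$ for $j\in J$, and $\rho_n^j=|p_n^j|$ for $j\notin J$. Put
$$\lambda_n=\Big(1+\sup_{i,j}\|H_n^{ij}\|\Big)\sum_j\rho_n^j,\qquad\eta_n=\sum_{i,j}\rho^i_{n+1}\,\rho^j_n\,\|H_n^{ij}-\mathrm{id}\|.$$
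The sequence $\lambda_n$ satisfies (ii) at $x$. The sequence $\eta_n$ is negligible at $x$: each of the finitely many terms with $i,j\in J$ is negligible, and so is the sum of the other terms, by Proposition 3.1(b). Hence there are a $c>0$ and a complex neighborhood $O$ of $x$ on which
$$\eta_n\le Ce^{-3cn},\qquad\lambda_n\le Ce^{cn}.$$
All estimates below hold at each point of $O$. Neither $O$, nor $c$, nor the various constants $C$ depend on $m$ or $n$.

Set $t_{m-1}=0$, and for $n\ge m$ let
$$t_n=\sum_jp^j_nv^j_n,\qquad D_n=\sum_j\rho^j_n\|v^j_n-t_{n-1}\|,\qquad T_n=1+D_m+\dots+D_n.$$
Then $\|t_n-t_{n-1}\|\le D_n$, and so $1+\|t_{n-1}\|+D_n\le T_n$. Using $\|v_n^j\|\le\|t_{n-1}\|+\|v_n^j-t_{n-1}\|$ in (5.2), we find $\|v^i_{n+1}\|\le\lambda_nT_n$. The initial values $v_m^j=\gamma_j(0)$ are bounded, so
$$1+\sup_j\|v_n^j\|\le Ce^{cn}T_n\quad(n\ge m),\qquad T_m\le Ce^{cm}.$$
On the other hand, (5.2) gives $v^i_{n+1}-t_n=\sum_jp_n^j\,(H_n^{ij}-\mathrm{id})(v_n^j)$. Therefore
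$$D_{n+1}\le\eta_n\Big(1+\sup_j\|v_n^j\|\Big)\le Ce^{-2cn}T_n.$$
It follows that $T_{n+1}\le(1+Ce^{-2cn})T_n$. Hence $T_n\le CT_m\le Ce^{cm}$ for all $n\ge m$, and
$$\sum_{n>m}D_n\le Ce^{-cm}.$$
Thus $t_n$ converges uniformly on $O$ to a holomorphic map $t$, with
$$\|t-t_m\|\le Ce^{-cm}.\tag{5.3}$$
For $i\in J$ we have $\|v_n^i-t_{n-1}\|\le D_n\to0$, so $w^i_n\to g_{io}(t)$ on $O$.

The point $x$ was arbitrary, and $J$ could contain any two indices $i,j$ with $x\in U_i\cap U_j$. So $w^i$ exists and is analytic on all of $U_i$, and $w^i=g_{ij}(w^j)$ on $U_i\cap U_j$.

(b) Choose a countable trivializing covering so fine that over each $U_j$ there is an analytic section $\sigma_j$ with values in $\mathcal C$. Apply the construction above, starting at $m$, to $f_{ij}=\sigma_j-\sigma_i$. The sections $\sigma_i+s_i$ agree on overlaps and define a global section $\tau_m$.

Near $x$, in the trivialization over $U_o$, we have $\tau_m=\sigma_o+t$, while
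$$\sigma_o+t_m=\sum_{j\in J}p_m^j\sigma_j+\sum_{j\notin J}p_m^j\sigma_o.$$
At real points the right side is a convex combination of the $\sigma_j$, $j\in J$. The convex hull of these finitely many $\sigma_j(x)$ is a compact subset of the open set $\mathcal C$. So (5.3) shows that $\tau_m$ maps a fixed neighborhood of $x$ into $\mathcal C$ for all large $m$. ∎

Note that in (b) one cannot in general find a single analytic section with all its values in $\mathcal C$. That would give uniform analytic approximation of continuous functions on $\ell_1$, contrary to [Kz].

## 6. THE PROOF OF THEOREM 1.1.

It remains to deduce Theorem 1.1 from Theorem 5.1. We reduce to coverings by two sets with a familiar device from the local-to-global principle of Michael [Mi].

**Proposition 6.1.** *If $W_1\subset W_2\subset\cdots$ is an open covering of $M$, then $M=U\cup V$, where each of $U$ and $V$ is a disjoint union of open sets, each contained in some $W_n$.*

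*Proof.* Take a locally finite continuous partition of unity $(\theta_n)$ subordinate to $(W_n)$. Let $u=\sum n\theta_n$, and $S_n=\{|u-n|<1\}$ for $n\ge1$. If $x\in S_n$, then $\theta_k(x)>0$ for some $k\le n$, so $x\in W_n$. Let $U$ and $V$ be the unions of the $S_n$ with $n$ even and odd, respectively. ∎

*Proof of Theorem 1.1.* To obtain (a) we split off the tangent bundle and construct a tubular neighborhood, as in Docquier and Grauert [DG].

The differentials along $M$ of local retractions give analytic families of projections $P_i(x)$ of $X$ onto $T_xM$, defined on the members of an open covering of $M$. The differences $P_j-P_i$ form a cocycle in the bundle with fibers
$$\{A\in\operatorname{End}(X):A(X)\subset T_xM,\ A|T_xM=0\}.$$
Over each component of $M$ this is an analytic Banach vector bundle, locally trivialized by conjugating with the differentials of the charts that flatten $M$. Theorem 5.1(a) gives sections $s_i$ of it with $s_i-s_j=P_j-P_i$. Then $P=P_i+s_i$ is an analytic family of projections of $X$ onto $T_xM$, defined on all of $M$.

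For $y\in X$ consider the equation
$$P(x)(y-x)=0,\qquad x\in M.\tag{6.1}$$
Let $a\in M$. If $\|P(x)-P(a)\|<1$, then $P(a)$ is injective on $T_xM$. So for $x$ near $a$, (6.1) is equivalent to the equation $P(a)P(x)(y-x)=0$ in $T_aM$. The $x$-derivative of its left side at $x=y=a$ is $-\mathrm{id}$.

The analytic implicit function theorem now gives a $\delta_a>0$ with the following two properties. For $y\in B(a,\delta_a)$, equation (6.1) has at most one solution in $B(a,\delta_a)$. On some open neighborhood $\omega_a\subset\Omega\cap B(a,\delta_a/2)$ of $a$, it has an analytic solution $x=r_a(y)$ with $r_a(a)=a$ and $\|r_a(y)-y\|<\delta_a/2$.

If $y\in\omega_a\cap\omega_b$ and $\delta_b\le\delta_a$, then $r_a(y)$ and $r_b(y)$ both lie in $B(a,\delta_a)$, so they coincide. The $r_a$ therefore patch to an analytic retraction of $\omega=\bigcup_a\omega_a$ onto $M$.

To obtain (b) we use induction on $q$, for all open subsets of $M$ at once. The case $q=1$ is Theorem 5.1(a). Let $q\ge2$, and let $U,V\subset M$ be open. The first group in the Mayer–Vietoris sequence
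$$H^{q-1}(U\cap V,\mathcal A^E)\to H^q(U\cup V,\mathcal A^E)\to H^q(U,\mathcal A^E)\oplus H^q(V,\mathcal A^E)$$
is zero by induction. So a class of degree $q$ that vanishes on $U$ and on $V$ vanishes on $U\cup V$.

Any class in $H^q(M,\mathcal A^E)$ vanishes on the members of some countable open covering, hence on the union $W_n$ of the first $n$ of them. The cohomology of a disjoint union of open sets is the product of their cohomologies. So the class vanishes on the sets $U$ and $V$ of Proposition 6.1, and hence on $M$. The same argument applies to every open subset of $M$.

To obtain (c), let $\kappa(x):Z\to E_x$ be a continuous trivialization. In the bundle $\operatorname{Hom}(M\times Z,E)$ consider the open set with fibers
$$\mathcal C_x=\{A\in\operatorname{Hom}(Z,E_x):\|\kappa(x)^{-1}A-1\|<1\}.$$
These are nonempty and convex, and consist of isomorphisms. Take the $\tau_m$ of Theorem 5.1(b), and let $W_n$ be the interior of $\{x:\tau_m(x)\in\mathcal C_x\text{ for all }m\ge n\}$. The $W_n$ increase and cover $M$. Choose $U,V$ by Proposition 6.1, and use a suitable $\tau_n$ on each of their disjoint pieces. This gives analytic sections $\tau_U$ over $U$ and $\tau_V$ over $V$, both with values in $\mathcal C$. By convexity
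$$g(x,t)=\tau_U(x)^{-1}\big(\tau_U(x)\cos^2t+\tau_V(x)\sin^2t\big)$$
is an analytic map $(U\cap V)\times\mathbb R\to\operatorname{GL}(Z)$, with $g(\cdot,0)=1$ and $g(\cdot,\pi/2)=\tau_U^{-1}\tau_V$.

We factor $g$ by logarithmic differentiation, a classical step in Oka–Grauert theory that is also used in [P1, §5]. Glue the trivial bundles with fiber $\operatorname{End}(Z)$ over $U\times\mathbb R$ and $V\times\mathbb R$ by $A\mapsto gAg^{-1}$. Theorem 5.1(a), applied to this bundle over $M\times\mathbb R$, gives analytic $\operatorname{End}(Z)$-valued maps $A_U$ on $U\times\mathbb R$ and $A_V$ on $V\times\mathbb R$ with
$$A_U-gA_Vg^{-1}=(\partial_tg)g^{-1}.$$
Solve $\partial_th_U=A_Uh_U$ and $\partial_th_V=A_Vh_V$, with $h_U=1$ and $h_V=1$ at $t=0$. As fundamental solutions of linear equations, $h_U$ and $h_V$ are invertible. They are analytic in $x$ for $0\le t\le\pi/2$. Indeed, by compactness of this interval the coefficients are holomorphic and bounded on a complex neighborhood of any given $x$ that is independent of $t$, and Picard iteration converges uniformly there.

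Over $U\cap V$ the map $gh_V$ solves the same initial value problem as $h_U$, so the two are equal. At $t=\pi/2$ this says that $\tau_Uh_U=\tau_Vh_V$. The two sides therefore patch to an analytic trivialization of $E$.

Part (d) follows from (c). Over a paracompact base, a principal bundle is topologically trivial if either its base or its structure group is contractible [D], and $\operatorname{GL}(\ell_2)$ is contractible in the norm topology [K].

For (e) it suffices by (c) to find a continuous isomorphism. One is known from [P1], and we include the short argument, an Eilenberg swindle. Take trivializations $\kappa_j$ of $E$ over the members of a countable open covering, and a locally finite continuous partition of unity $(\theta_j)$ subordinate to it. The bundle map $E\to M\times Z_1$, $e\mapsto(\sqrt{\theta_j}\,\kappa_j^{-1}e)_j$, has the left inverse $(z_j)\mapsto\sum_j\sqrt{\theta_j}\,\kappa_jz_j$. Both are norm continuous, by local finiteness. So $E$ is continuously isomorphic to the range of a continuous family of projections $\Pi(x)$ of $Z_1$. With $Q=1-\Pi$, the map
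$$(e;w_1,w_2,\dots)\mapsto(e+Qw_1,\ \Pi w_1+Qw_2,\ \Pi w_2+Qw_3,\ \dots)$$
is a continuous bundle isomorphism of $\operatorname{range}\Pi\oplus(M\times\ell_p(Z_1))$ onto $M\times\ell_p(Z_1)$. Its inverse is
$$(u_1,u_2,\dots)\mapsto(\Pi u_1;\ Qu_1+\Pi u_2,\ Qu_2+\Pi u_3,\ \dots).$$
Since $\ell_p(Z_1)\cong Z_1$, this proves (e), and with it Theorem 1.1. ∎
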